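\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{U_q(\mathfrak{l})}

\begin{document}

\title[Differential Calculus on Quantum Flag Varieties]
{Differential Calculus on the Homogeneous Coordinate Rings of Quantum Flag Varieties}
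\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant first order differential calculi over the quantized multihomogeneous coordinate rings of all flag varieties $G/P$, $G$ simple, are studied. The graded torsion free calculi are shown to correspond to ideals in a subalgebra of the quantum Borel algebra. A torsion free deformation of the K\"ahler differentials exists if and only if $G$ is of type $A$ or $P$ is defined by one or two cominuscule roots. If the Picard number $k$ is at least two, there are then exactly $2(k+1)$ deformations. For a single projective embedding the torsion can be retained: deformations exist precisely for the irreducible flag varieties, and there are exactly two.
\end{abstract}

\maketitle

A basic question about a quantum space is whether the K\"ahler differentials of its classical counterpart deform to a covariant first order differential calculus (FODC) in the sense of S.~L.~Woronowicz \cite{Wo}, and in how many ways. For quantum vector spaces of dimension at least three W.~Pusz and Woronowicz found two deformations \cite{PW}. S.~Kolb extended this to the Pl\"ucker coordinate rings of quantum Grassmannians \cite{K}, assuming that the differentials of the generators generate the calculus as a left module. A calculus of $R$-matrix type over the coordinate ring of the minimal embedding of any irreducible flag variety enters the construction of the de Rham complex by I.~Heckenberger and Kolb \cite{HK2}.

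Later work has concentrated on the algebras $\mathcal O_q(G/L)$ and $\mathcal O_q(G)$, where $L\subset P$ is a Levi factor. Calculi over $\mathcal O_q(G/L)$ were classified in the irreducible case in \cite{HK1} and constructed beyond it in \cite{OS}, \cite{M}. The tangent spaces spanned by Lusztig's root vectors were classified in \cite{CHP}. These results do not settle the question for homogeneous coordinate rings, where the cotangent space must carry an action of the whole parabolic subalgebra. Here the question is answered for every simple Lie algebra $\g$, every flag variety and every $q$ which is not a root of unity.

Consider the quantized ring $A=\bigoplus_{\mu\in M}V(\mu)$, where $M$ is a finitely generated monoid of dominant weights. All graded torsion free covariant FODC over $A$ are described in terms of two-sided ideals (Theorem \ref{ideals}), and those of classical size are listed (Theorem \ref{main}). For the full multihomogeneous coordinate ring of a flag variety of Picard number $k$ the result is as follows. The K\"ahler differentials modulo torsion admit a torsion free deformation if and only if $\g$ is of type $A$, or $k\le2$ and the simple roots defining $P$ have coefficient one in the highest root. The number of deformations is $2$ for $k=1$ and $2(k+1)$ otherwise. For instance, the quantum base affine space of $\mathrm{SL}(n)$, $n\ge3$, carries exactly $2n$ of them, and outside type $A$ the base affine space carries none. The same flag manifolds occur as the ``good orbits'' in the work of J.~Donin, D.~Gurevich and S.~Shnider on two parameter quantization \cite{DGS}.

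For $M=\N_0\lambda$ the K\"ahler differentials are treated together with their torsion (Theorem \ref{rankone}). They deform if and only if $\lambda$ is a multiple of a cominuscule fundamental weight, and then in exactly two ways. Apart from at most three weights for each $\g$, nothing is assumed about the calculus except its structure as a $U_q(\g)$-module. This contains the classification theorem of \cite{K}, and shows that for $\mathfrak{sl}_n$, $n\geq3$, its hypotheses on grading and generation are superfluous. For $k\ge2$ calculi with torsion are not classified here. An example shows that they can form continuous families.

The use of right ideals follows \cite{Wo} and \cite{He}. The embedding of $A$ into the quantum Borel algebra is a form of a construction of A.~Joseph and G.~Letzter \cite{JL} and P.~Caldero \cite{Ca}. The point on which the classification rests is that under this embedding covariance turns right ideals into two-sided ones. The cotangent space is then governed by a quiver with at most $k+1$ vertices, and the highest root needs a path through all of them.

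Section \ref{notation} collects conventions. In Section \ref{rings} covariant modules are related to their fibres at a classical point, and the embedding of $A$ is set up. Section \ref{classification} contains the classification of torsion free calculi. Torsion is the subject of Section \ref{torsion}.

\section{Notations and conventions}\label{notation}

Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$ and highest root $\theta$. Short roots have square length $2$. An index $i$ is \emph{cominuscule} if $\alpha_i$ has coefficient one in $\theta$. Let $q\in\C^\times$ be not a root of unity, and fix a logarithm of $q$. The algebra $U=U_q(\g)$ has generators $E_i,F_i$ and $K_\nu$, $\nu$ an integral weight. With $K_i=K_{\alpha_i}$,
\[
\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .
\]
The subalgebras generated by the $E_i$ and by the $F_i$ are $U^+$ and $U^-$. The counit is $\varepsilon$, and $\ad(u)x=u_{(1)}xS(u_{(2)})$. The elements $E_iK_i^{-1}$, $K_iF_i$, $K_{-\nu}$ identify $U^{\mathrm{cop}}$, whose coproduct is the one used in \cite{K}, with $U_{q^{-1}}(\g)$.

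All $U$-modules are direct sums of the simple type 1 modules $V(\mu)$ with highest weight vectors $v_\mu$. Their characters are classical. For this and other standard facts see \cite[Ch.~4--8]{J}. The symbol $\cong$ between a quantum and a classical module means equality of all multiplicities. The space of vectors in $X$ annihilated by all $E_i$ is denoted by $H(X)$.

Fix a finitely generated monoid $M\neq\{0\}$ of dominant weights. Let $k$ be the rank of $\Lambda=\Z M$ and put
\[
I=\{i\mid(\mu,\alpha_i)\neq0\text{ for some }\mu\in M\}.
\]
Thus $k\le|I|$. A statement holds for \emph{large} $\mu$ if it holds on $\mu_0+M$ for some $\mu_0\in M$. Let $\lf$ be the Levi subalgebra with simple roots $\alpha_j$, $j\notin I$. The Hopf subalgebra $\ul$ contains all $K_\nu$, and $H_\lf$ is the analogue of $H$ for $\ul$.

The \emph{$I$-degree} of $\beta=\sum n_i\alpha_i$ is $\sum_{i\in I}n_i\alpha_i$, and its \emph{level} is $|\beta|=\sum_{i\in I}n_i$. Put $\uf=\bigoplus_{|\beta|>0}\g_{-\beta}$. The nonzero components of $\uf$ with respect to the $I$-degree are simple $\lf$-modules, see for instance \cite[\S3]{DGS}.

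\section{Quantum homogeneous coordinate rings}\label{rings}

\subsection{Fibres of covariant modules}
Let $A=\bigoplus_{\mu\in M}A_\mu$, $A_\mu=V(\mu)$, be the $U$-module algebra with the Cartan multiplication $v_\mu v_\nu=v_{\mu+\nu}$. Its opposite is the corresponding algebra for $q^{-1}$, so statements on left modules have counterparts for right modules. This subsection applies to the classical case $q=1$ as well.

Let $X=\bigoplus_{\mu\in M}X_\mu$ be a graded covariant left $A$-module. A vector of weight $\mu-\beta$ in $X_\mu$ is said to have \emph{depth} $\beta$ and level $|\beta|$. Regard $X$ as a $\ul$-module in which depth $\beta$ means weight $-\beta$. This does not change the action of $E_j,F_j,K_j$ for $j\notin I$.

Let $\epsilon$ be the character of $A$ which is $1$ on all $v_\mu$ and vanishes in nonzero depth. Put $\m=\ker\epsilon$. The \emph{fibre} of $X$ is
\[
\Phi(X)=X/\m X .
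\]
One has $\epsilon F_i=0$ for all $i$, and $\epsilon E_j=0$, $\epsilon K_j=\epsilon$ for $j\notin I$. Hence $\ul$ and all $F_i$ act on $\Phi(X)$.

For a finite dimensional $U$-module $W$ call $(\epsilon\ot\id)h\in W$ the \emph{leading term} of $h\in A\ot W$. The next lemma is the familiar description of tensor products from \cite{PRV}.

\begin{lemma}\label{leading}
Taking leading terms is a bijection from $H(V(\mu)\ot W)$ onto
\[
\{w\in W\mid E_i^{(\mu,\alpha_i^\vee)+1}w=0\text{ for all }i\}.
\]
\end{lemma}
\begin{proof}
One has $H(V(\mu)\ot W)=\Hom_{U^+}(V(\mu)^*,W)$. The $U^+$-module $V(\mu)^*$ is generated by its lowest weight vector $\epsilon$ with defining relations $E_i^{(\mu,\alpha_i^\vee)+1}\epsilon=0$.
\end{proof}

Left multiplication by the $v_\nu$ makes the spaces $H(X_\mu)$ a direct system, compatible with the projections to $\Phi(X)$. The module $X$ is \emph{torsion free} if $ax=0$ implies $a=0$ or $x=0$.

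\begin{lemma}\label{fibre}
\begin{enumerate}
\item The map $\varinjlim H(X_\mu)\to H_\lf(\Phi(X))$ is bijective.
\item If $X$ is finitely generated, then $H(X_\mu)\to H_\lf(\Phi(X))$ is bijective for large $\mu$.
\item $X$ is torsion free if and only if all maps $H(X_\mu)\to\Phi(X)$ are injective, that is, if and only if all $v_\nu$ act injectively on $H(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X=A\ot W$ the first two claims follow from Lemma \ref{leading}. Both sides of (1) are right exact in $X$ and commute with direct sums. Every $X$ has a presentation by sums of modules $A\ot W$, so (1) follows. A finitely generated $X$ is a quotient of a finite such sum. Hence the maps $H(X_\mu)\to H(X_{\mu+\nu})$ are surjective for large $\mu$. They are bijective once $\dim H(X_\mu)$ has reached its minimum. This gives (2).

By (1) the two conditions in (3) are equivalent, and they are clearly necessary. Suppose $ax=0$ with $a,x\ne0$. Passing to the top components for a total order on degrees and weights, assume that $a$ and $x$ are homogeneous weight vectors. If $m,n$ are maximal with $E_i^ma\neq0$ and $E_i^nx\ne0$, then $E_i^{m+n}(ax)$ is a nonzero multiple of $(E_i^ma)(E_i^nx)$. Repeating this step leads to a relation $v_\nu x'=0$ with $0\ne x'\in H(X)$.
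\end{proof}

Let $\Omega^1$ denote the module of K\"ahler differentials of the classical algebra $A$.

\begin{lemma}\label{cotangent}
The point $\epsilon$ of the classical variety is smooth, and $\Phi(\Omega^1)\cong\C^k\oplus\uf$.
\end{lemma}
\begin{proof}
No nonzero $\g$-submodule of $A$ lies in $\m$. So the orbit of $\epsilon$ is dense, hence open, and the tangent space at $\epsilon$ is $\epsilon\circ\g$. Negative root vectors contribute nothing and the Cartan subalgebra contributes $k$ dimensions. For a positive root vector $e_\beta$ one has $\epsilon\circ e_\beta\ne0$ if and only if $(M,\beta)\ne0$, that is, $|\beta|>0$.
\end{proof}

\subsection{Embedding into the Borel algebra}
For $\mu\in\Lambda$ and $i\in I$ put
\[
\tau_\mu=K_{-2\mu},\qquad x_i=F_iK_i,\qquad N_i=\ad(\ul)x_i .
\]
Let $D\subset U$ be the subalgebra generated by the $\tau_\mu$ and the $N_i$, and let $D^+=D\cap\ker\varepsilon$. The $\tau_\mu$ commute with $\ul$. For $y\in D$ of weight $-\beta$ and $i\in I$,
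\begin{equation}\label{inner}
\tau_\mu y=q^{2(\mu,\beta)}y\tau_\mu,\qquad \ad(F_i)y=q^{(\beta,\alpha_i)}x_iy-yx_i .
\end{equation}
In particular $D$ is stable under $\ad(\ul)$ and all $\ad(F_i)$.

\begin{lemma}\label{psi}
There is an injective linear map $\psi:A\to D$ with $\psi(v_\mu)=\tau_\mu$ and $\varepsilon\psi=\epsilon$, which intertwines the actions of $\ul$ and of all $F_i$ with the adjoint action. It satisfies
\begin{equation}\label{twist}
\psi(ab)=q^{(\nu,\beta)}\psi(a)\psi(b)\qquad\text{for $a$ of depth $\beta$ and $b\in A_\nu$.}
\end{equation}
Moreover $D=\bigcup_{\mu\in M}\psi(A)\tau_{-\mu}$, and $N_i$ is simple of highest weight $-\alpha_i$.
\end{lemma}
\begin{proof}
By \cite[Ch.~7]{J} the braiding $\sigma:A\ot W\to W\ot A$ is
\[
\sigma(a\ot w)=q^{-(\mathrm{wt}\,a,\,\mathrm{wt}\,w)}\sum_\beta\Theta_\beta(w\ot a),
\]
where $\Theta_\beta\in U^-_{-\beta}\ot U^+_\beta$ is the canonical element of a nondegenerate pairing. For $a\in A_\mu$ of depth $\beta$ the operator $w\mapsto(\id\ot\epsilon)\sigma(a\ot w)$ is therefore given by an element $\ell(a)\in U^-_{-\beta}K_{\beta-\mu}$ independent of $W$. It vanishes only if $U^+_\beta a=0$, that is, if $a=0$.

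The finite dimensional modules separate $U$. So the hexagon identity gives $\ell(ab)=\ell(a)\ell(b)$, and the $U$-linearity of $\sigma$ gives
\begin{align*}
\ell(F_ia)K_i^{-1}+\ell(a)F_i&=q^{-(\mu,\alpha_i)}F_i\ell(a),\\
\ell(E_ja)+\ell(K_ja)E_j&=E_j\ell(a)\qquad(j\notin I).
\end{align*}
Put $\psi(a)=K_{-\mu}\ell(a)\in U^-_{-\beta}K_{\beta-2\mu}$. These identities become \eqref{twist} and the intertwining property. Injectivity follows from the triangular decomposition. As $A_\mu=U^-v_\mu$, the image lies in $D$.

Let $(\mu,\alpha_i)\ne0$. By \eqref{inner}, $\psi(F_iv_\mu)$ is a nonzero multiple of $x_i\tau_\mu$. Hence $N_i\tau_\mu=\psi(\ul F_iv_\mu)$, which is simple because $F_iv_\mu\in H_\lf(A)$. The directed union $\bigcup\psi(A)\tau_{-\mu}$ is a subalgebra containing the generators of $D$, so it equals $D$.
\end{proof}

\section{Classification of differential calculus}\label{classification}

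\subsection{Covariant differential calculus and ideals}
A FODC over $A$ is a bimodule $\Gamma$ with a derivation $\dif:A\to\Gamma$ such that $\Gamma=A\,\dif A$. Up to isomorphism it is the quotient of the universal calculus $\Gamma^u=A\ot(A/\C)$ by a unique subbimodule $\cN$. It is \emph{covariant} if $\cN$ is $U$-stable and \emph{graded} if $\cN$ is $M$-graded. It is called \emph{torsion free} if it is so both as a left and as a right module.

The map
\[
p:\Gamma^u\to\m,\qquad p(a\,\dif b)=\epsilon(a)\big(b-\epsilon(b)\big),
\]
identifies $\Phi(\Gamma^u)$ with $\m$. It commutes with $\ul$ and the $F_i$, and $p(a\gamma b)=\epsilon(a)p(\gamma)b$. For a graded covariant FODC one therefore has $\Phi(\Gamma)=\m/\cR$, where $\cR=p(\cN)$ is a right ideal stable under $\ul$ and all $F_i$. Such right ideals in $\m$ will be called \emph{stable}. They are graded by depth. Call $\cR$ \emph{saturated} if $av_\mu\in\cR$ implies $a\in\cR$.

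\begin{theorem}\label{ideals}
The assignments $\cR=p(\cN)$ and $\cJ=\bigcup_{\mu\in M}\psi(\cR)\tau_{-\mu}$ give bijections between
\begin{enumerate}
\item graded torsion free covariant FODC over $A$,
\item saturated stable right ideals $\cR\subset\m$,
\item two-sided ideals $\cJ\subset D^+$ of $D$ which are stable under $\ad(\ul)$.
\end{enumerate}
The induced map $\m/\cR\to D^+/\cJ$ is injective. It is bijective if either side is finite dimensional.
\end{theorem}
\begin{proof}
For a stable right ideal $\cR$ let $\cN(\cR)$ be the largest graded $U$-submodule of $\Gamma^u$ contained in $p^{-1}(\cR)$. By maximality it is a subbimodule. A weight vector $\gamma\in H(\Gamma^u_\mu)$ lies in $\cN(\cR)$ if and only if $p(\gamma)\in\cR$, because $U\gamma=U^-\gamma$. By Lemma \ref{fibre} it follows that $p(\cN(\cR))=\cR$ and that $\Gamma^u/\cN(\cR)$ is left torsion free. Conversely, if $\Gamma^u/\cN$ is left torsion free, then $\cN$ and $\cN(p(\cN))$ have the same highest weight vectors and thus coincide. So stable right ideals correspond to left torsion free calculi $\Gamma$.

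For such $\Gamma$, right multiplication by $v_\nu$ is $\ul$-linear on $\Phi(\Gamma)$. By Lemma \ref{fibre} it is injective on $\Phi(\Gamma)$ if and only if it is injective on all $H(\Gamma_\mu)$. The right hand version of Lemma \ref{fibre}(3) now gives the bijection between (1) and (2).

By \eqref{twist} the map $\psi$ identifies depth graded right ideals of $A$ with weight graded right ideals of the algebra $\psi(A)$. By Lemma \ref{psi} and \eqref{inner} the saturated ones correspond to the weight graded right ideals $\cJ$ of $D$, with $\psi(\cR)=\cJ\cap\psi(A)$. Stability under $\ul$ is preserved in both directions, and $\cR\subset\m$ means $\cJ\subset D^+$.

If $\cJ$ is two-sided, then $\cR$ is stable under $F_i$, $i\in I$, by \eqref{inner}. Conversely, if $\cR$ is stable, then \eqref{inner} gives $x_i\cJ\subset\cJ$. The subalgebra $\{x\in D\mid x\cJ\subset\cJ\}$ is stable under $\ad(\ul)$, since
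\begin{equation}\label{adid}
(\ad(u)x)\,y=\ad(u_{(1)})\big(x\,\ad(Su_{(2)})y\big).
\end{equation}
It contains all $x_i$ and $\tau_\mu$, so it equals $D$.

Finally, if $A/\cR$ is finite dimensional, the $\tau_\mu$ act bijectively from the right on its image in $D/\cJ$. This image is then all of $D/\cJ$.
\end{proof}

Let $\cJ$ be as in (3) and put $Q=D/\cJ$. Assume that the image $Q^0$ of $\C[\Lambda]=\bigoplus\C\tau_\mu$ in $Q$ is finite dimensional. Its spectrum is a finite set $Z\subset\Hom(\Lambda,\C^\times)$ containing $1$. Let $e_z\in Q^0$ be the primitive idempotent belonging to $z\in Z$, and put $e_z=0$ for $z\notin Z$. Define characters of $\Lambda$ by
\[
\chi_i(\mu)=q^{2(\mu,\alpha_i)},\qquad i\in I .
\]

\begin{lemma}\label{paths}
A product $N_{j_l}\cdots N_{j_1}e_z$ vanishes in $Q$ unless all the points
\[
z,\quad z\chi_{j_1},\quad z\chi_{j_1}\chi_{j_2},\quad\dots,\quad z\chi_{j_1}\cdots\chi_{j_l}
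\]
lie in $Z$. These points are distinct. In particular $Q$ vanishes in levels $\ge|Z|$.
\end{lemma}
\begin{proof}
By \eqref{inner} one has $xe_z=e_{z\chi_i}x$ for $x\in N_i$. This gives the first claim. For the second, evaluate at some $\mu\in M$ with $(\mu,\alpha_i)>0$ for all $i\in I$, and recall that $q$ is not a root of unity. The part of $Q$ of level $l$ is spanned by the spaces $N_{j_l}\cdots N_{j_1}e_zQ^0$.
\end{proof}

\subsection{Calculi of K\"ahler type}
A covariant FODC $\Gamma$ will be called \emph{of K\"ahler type} if
\begin{enumerate}
\item[1.] $\Gamma$ is graded and torsion free,
\item[2.] $\Gamma_\mu\cong\Omega^1_\mu$ for large $\mu$.
\end{enumerate}
Given condition 1, Lemmas \ref{fibre} and \ref{cotangent} show that condition 2 means $\Phi(\Gamma)\cong\C^k\oplus\uf$. By Theorem \ref{ideals} one has to find all ideals $\cJ$ for which
\begin{equation}\label{size}
Q=D/\cJ\cong\C^{k+1}\oplus\uf\qquad\text{as a $\ul$-module.}
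\end{equation}

Call an ordering $(i_1,i_2,\dots)$ of $I$ \emph{admissible} if every root of positive level has $I$-degree $\alpha_{i_a}+\alpha_{i_{a+1}}+\dots+\alpha_{i_b}$ for some $a\le b$. In this case all elements of $I$ are cominuscule. Recall that the sum of the simple roots along a path in the Dynkin diagram is a root. It follows that in type $A$ exactly the two monotone orderings are admissible. Outside type $A$, three cominuscule nodes exist only in type $D$. There any two of them are joined by a path avoiding the third, so they have no admissible ordering. Any ordering of at most two cominuscule nodes is admissible. Thus admissible orderings exist if and only if
\begin{equation}\label{good}
\text{$\g$ is of type $A$,\quad or\quad $I$ consists of one or two cominuscule nodes,}
\end{equation}
and there are two of them unless $|I|=1$.

For an admissible ordering let $\beta_{ab}$ be the sum of the simple roots on the path from $i_a$ to $i_b$. Let $\uf_{ab}$ be the component of $\uf$ containing $\g_{-\beta_{ab}}$. Then $\uf=\bigoplus_{a\le b}\uf_{ab}$. As roots have connected support, $\uf_{ab}$ has highest weight $-\beta_{ab}$.

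\begin{theorem}\label{main}
A FODC of K\"ahler type over $A$ exists if and only if $k=|I|$ and \eqref{good} holds. In this case there are exactly $2$ such calculi if $k=1$, and exactly $2(k+1)$ if $k\ge2$. They correspond to the pairs consisting of an admissible ordering and an index $r\in\{0,\dots,k\}$. The associated set $Z=\{z_0,\dots,z_k\}$ is given by
\begin{equation}\label{chain}
z_a=z_{a-1}\chi_{i_a},\qquad z_r=1 .
\end{equation}
\end{theorem}
\begin{proof}
\emph{Necessity.} Assume \eqref{size}. Then $\dim Q^0=k+1$ and the weight $-\theta$ occurs in $Q$. Lemma \ref{paths} gives
\[
|\theta|+1\le|Z|\le k+1\le|I|+1\le|\theta|+1 .
\]
So equality holds throughout. Hence $k=|I|$, all elements of $I$ are cominuscule, and $Q^0=\C^Z$. A nonzero product of the $I$-degree of $\theta$ shows that $Z$ has the form \eqref{chain} for some ordering of $I$ and some $r$.

As $k=|I|$, the $\chi_i$ are multiplicatively independent. Therefore $Z$ determines the ordering and $r$, and the only sequences in $Z$ as in Lemma \ref{paths} are segments of $z_0,\dots,z_k$. Thus
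\begin{equation}\label{blocks}
Q=\C^Z\oplus\bigoplus_{a\le b}Q_{ab},\qquad Q_{ab}=N_{i_b}\cdots N_{i_a}e_{z_{a-1}} .
\end{equation}
Comparison with \eqref{size} shows that the ordering is admissible and that $Q_{ab}\cong\uf_{ab}$.

For the rest of the proof let $k=|I|$, fix an admissible ordering and $r$, and define $Z$ by \eqref{chain}. In type $A$ let $V(\omega)$ be the vector representation if the ordering is increasing, and its dual otherwise. In the other types put $\omega=\omega_{i_1}$. For $0\le a\le k$ let $W_a\subset V(\omega)$ be the sum of the weight spaces of weight $\omega-\beta$ with $\beta$ of $I$-degree $\alpha_{i_1}+\dots+\alpha_{i_a}$. All $W_a$ are nonzero. In type $A$ they are the blocks of $\lf$, and
\begin{equation}\label{typeA}
\uf_{ab}\cong\Hom(W_{a-1},W_b).
\end{equation}

\emph{Uniqueness.} Let $\tilde Q$ be the quotient of $D$ by the ideal generated by the elements of $\C[\Lambda]$ vanishing on $Z$. It also decomposes as in \eqref{blocks}, and every solution $Q$ with spectrum $Z$ is a quotient of it. It suffices to show that $\tilde Q_{ab}$ has at most one submodule with quotient $\uf_{ab}$. This holds if $\uf_{ab}$ occurs at most once in $N_{i_b}\ot\dots\ot N_{i_a}$.

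The modules $N_{i_a}\cong\uf_{aa}$ are simple with one-dimensional weight spaces. So a tensor product of two of them is multiplicity free. More factors occur only in type $A$. There, by \eqref{typeA}, the product is isomorphic to
\[
\Hom(W_{a-1},W_b)\ot\bigotimes_{a\le j<b}W_j\ot W_j^* ,
\]
and each $W_j\ot W_j^*$ has exactly one invariant under the $j$-th block of $\lf$.

\emph{Existence.} The space $W=W_0\oplus\dots\oplus W_k$ is a quotient of $V(\omega)$ as a module over $\ul$ and $U^-$. Indeed, in type $A$ it is all of $V(\omega)$. In the other types $k\le2$, and the $I$-degree $\alpha_{i_2}$ does not occur in $V(\omega_{i_1})$. So $D$ acts on $W$. The $\tau_\mu$ act on $W_a$ through a character $z'_a$, and $z'_a=z'_{a-1}\chi_{i_a}$.

One has $N_i\subset\bigoplus_\beta U^-_{-\beta}K_\beta$. Hence $D$ is graded by $\Lambda$, with $\tau_\mu$ of degree $\mu$ and $N_i$ of degree zero. Rescaling the $\tau_\mu$ by a character of $\Lambda$ is therefore a $\ul$-linear automorphism of $D$. Twist the action on $W$ in this way so that $z'_a$ becomes $z_a$, and let $\cJ$ be the annihilator of $W$. It is stable under $\ad(\ul)$, and it lies in $D^+$ because $1\in Z$.

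The algebra $Q=D/\cJ$ has the form \eqref{blocks} with $Q_{ab}\subset\Hom(W_{a-1},W_b)$. The space $DW_0$ is stable under $\ul$ and all $F_i$, so it equals $W$. Thus $N_{i_k}\cdots N_{i_1}W_0=W_k$, and all $Q_{ab}$ are nonzero.

In type $A$ it follows from \eqref{typeA} that $Q_{ab}\cong\uf_{ab}$. In the other types $Q_{aa}\cong N_{i_a}\cong\uf_{aa}$, and only $Q_{12}$ remains. Here $W_0=\C v_\omega$. Classically $\uf_{22}v_\omega=0$, so $W_2=\uf_{12}v_\omega$ by the Poincar\'e--Birkhoff--Witt theorem. Hence $\Hom(W_0,W_2)\cong\uf_{12}$, and $Q_{12}\cong\uf_{12}$. This proves \eqref{size}.
\end{proof}

\subsection{The multihomogeneous coordinate ring}
For the full multihomogeneous coordinate ring of $G/P$ the calculi just found are classical in every degree. Let $\overline\Omega{}^1$ be the quotient of $\Omega^1$ by its torsion. By Lemma \ref{cotangent} it has the same fibre as $\Omega^1$, so the two modules agree in large degrees.

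\begin{proposition}\label{cox}
Let $M=\sum_{i\in I}\N_0\omega_i$ and let $\Gamma$ be of K\"ahler type. Then for all $\mu\in M$
\[
\Gamma_\mu\cong\overline\Omega{}^1_\mu\cong V(\mu)^{\oplus n(\mu)}\oplus\bigoplus V(\mu-\beta_{ab}).
\]
Here $n(\mu)$ is the number of $i$ with $(\mu,\alpha_i)\neq0$, and the sum runs over all $a\le b$ with $\mu-\omega_{i_a}-\omega_{i_b}\in M$. Moreover $\Gamma=\sum_{i\in I}A\,\dif V(\omega_i)$.
\end{proposition}
\begin{proof}
In both modules the highest weight vectors of degree $\mu$ inject into the fibre. So they have depth $0$ or $\beta_{ab}$, and each $\beta_{ab}$ occurs at most once.

The part of depth $0$ is spanned by the elements $v_{\mu-\nu}\dif v_\nu$. In $Q^0=\C^Z$ such an element becomes the function $z\mapsto z(\nu)-1$. It vanishes at $z_r$, and its values at $z_{a-1}$ and $z_a$ differ if and only if $(\nu,\alpha_{i_a})\ne0$. Hence the elements with $\nu=\omega_i$, $(\mu,\alpha_i)\ne0$, form a basis. The same holds classically.

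If $\mu-\beta_{ab}$ is dominant, then $\mu-\omega_{i_a}-\omega_{i_b}\in M$; note that $\g$ is simply laced if $a<b$. It remains to find a nonzero highest weight vector of depth $\beta_{ab}$ in $V(\omega_{i_b})\,\dif V(\omega_{i_a})$, since it can then be multiplied by $v_{\mu-\omega_{i_a}-\omega_{i_b}}$.

The part of depth $\beta_{ab}$ of $V(\omega_{i_a})$ is spanned by an extremal weight vector $w$. Every nonzero depth in $V(\omega_{i_a})$ has connected support containing $i_a$. So $E_jw=0$ for $j\ne i_b$, and $E_{i_b}^2w=0$. By Lemma \ref{leading}, $w$ is the leading term of a highest weight vector in $V(\omega_{i_b})\ot V(\omega_{i_a})$. Thus it suffices to show that $\dif w$ is nonzero in the fibre. Classically this holds because $\epsilon(e_{\beta_{ab}}w)\ne0$.

In the quantum case it suffices to show that the image of $\psi(V(\omega_{i_a}))$ in $Q$ contains $Q_{ab}$ for all $b\ge a$. For $b=a$ this follows from $N_{i_a}\tau_{\omega_{i_a}}\subset\psi(V(\omega_{i_a}))$. For $b<k$ one has $Q_{ab}x_{i_{b+1}}=0$, and therefore $\ad(F_{i_{b+1}})Q_{ab}=x_{i_{b+1}}Q_{ab}$. This space is nonzero, since otherwise \eqref{adid} would give $Q_{a,b+1}=N_{i_{b+1}}Q_{ab}=0$. As $Q_{a,b+1}$ is simple, the claim follows by induction.

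All highest weight vectors found lie in $\sum_iA\,\dif V(\omega_i)$, which proves the last statement.
\end{proof}

\section{Differential calculus with torsion}\label{torsion}

In Subsections \ref{kaehler} and \ref{flat} let $M=\N_0\lambda$. Write $V=V(\lambda)$ and $v=v_\lambda$, and write $n$ for the degree $n\lambda$.

\subsection{K\"ahler differentials in the irreducible case}\label{kaehler}
Assume $\lambda=m\omega_s$ with $s$ cominuscule, and allow $q=1$. Let $V^l$ be the part of $V$ of level $l$. All weights $\nu$ of $V$ satisfy $|(\nu,\alpha_s^\vee)|\le m$, so $E_s^{m+1}V=0$. By Lemma \ref{leading}, leading terms identify $H(A_{n-1}\ot V)$ with $H_\lf(V)$ for all $n\ge2$. Accordingly
\[
A_{n-1}\ot V=\bigoplus_{l\ge0}Y_n^l,\qquad Y_n^0\cong V(n\lambda),\quad Y_n^1\cong V(n\lambda-\alpha_s),
\]
where $Y_n^l$ is generated by the highest weight vectors of level $l$. For fixed $n$ these summands have no common constituents. Put $Y=Y_2^2\oplus Y_2^4\oplus\cdots$.

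For Pl\"ucker embeddings the classical case of the next lemma is contained in \cite{K} and \cite{CI}. Compare also \cite{Wa}.

\begin{lemma}\label{omega}
The left module $(A\ot V)/AY$ has the components
\[
V\quad(n=1),\qquad Y_2^0\oplus\bigoplus_{l\text{ odd}}Y_2^l\quad(n=2),\qquad Y_n^0\oplus Y_n^1\quad(n\ge3).
\]
For $q=1$ it equals $\Omega^1$.
\end{lemma}
\begin{proof}
The map $\epsilon\ot\id$ commutes with $\ul$ and $U^-$. It maps $Y_2^l$ onto $U^-V^l=\bigoplus_{j\ge l}V^j$. So all leading terms of elements of $AY$ lie in levels $\ge2$, and $AY$ meets $Y_n^0\oplus Y_n^1$ trivially.

Let $l\ge2$ be even, and let $w\in H_\lf(V)$ have level $l$ or $l+1$. Then $w=(\epsilon\ot\id)y$ for some $y\in H_\lf(Y_2^l)$ of the same level. As $Y_2^l$ has no level below $l$, one has $E_s^2y=0$. For $n\ge3$ the vector $y$ is therefore the leading term of an element of $H(A_{n-2}\ot Y)$. Its image in $A_{n-1}\ot V$ has leading term $w$. Hence $AY$ contains $Y_n^j$ for all $j\ge2$, $n\ge3$.

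Now let $q=1$. By Kostant's theorem \cite[\S3.5]{BK} the ideal of $A$ is generated by the complement of $V(2\lambda)$ in $\mathrm{Sym}^2V$. It remains to show that the flip acts on $Y_2^l$ by $(-1)^l$. Let $\uf^+$ be the abelian subalgebra opposite to $\uf$. For $h\in V\ot V$ put
\[
f_h(\xi,\eta)=(\epsilon\ot\epsilon)\big((e^\xi\ot e^\eta)h\big),\qquad\xi,\eta\in\uf^+ .
\]
The map $h\mapsto f_h$ is injective since $V^*=U(\uf^+)\epsilon$. If $h\in H(Y_2^l)$, then $f_h$ is homogeneous of degree $l$ and depends only on $\xi-\eta$. Thus $f_h(\eta,\xi)=(-1)^lf_h(\xi,\eta)$.
\end{proof}

\subsection{Differential calculus for a projective embedding}\label{flat}
Let now $\lambda\neq0$ be an arbitrary dominant weight, and $q$ not a root of unity.

\begin{lemma}\label{c}
Let $\Gamma$ be a covariant FODC with $\dif v\,v=c\,v\,\dif v$ for some $c\in\C$. Then $\Gamma=A\,\dif V$. If moreover $\Gamma$ is graded and $\dim\Phi(\Gamma)>1$, then $c=q^{\pm2(\lambda,\alpha_i)}$ for some $i\in I$, and
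\[
\dim\Phi(\Gamma)\le1+\sum_{i\in I}\dim N_i .
\]
\end{lemma}
\begin{proof}
From $\dif(v^2)=(1+c)v\,\dif v$ and covariance one gets $\dif A_2\subset V\dif V$. Hence $\dif V\,V\subset V\dif V$, which proves the first claim.

In the graded case it follows that $\Phi(\Gamma)=\m/\cR$ is the image of $\dif V$. The right ideal $\cR$ contains $f(v)=(v-1)(v-c)$. For $a$ of depth $\beta$, \eqref{inner} and \eqref{twist} give $va=q^{(\lambda,\beta)}av$. Therefore
\begin{equation}\label{hecke}
a\,f(q^{(\lambda,\beta)}v)=f(v)a\in\cR .
\end{equation}
If $\dim\Phi(\Gamma)>1$, then $F_iv\notin\cR$ for some $i\in I$. With $t=q^{(\lambda,\alpha_i)}$, the right ideal $\cR$ contains both $(F_iv)f(tv)$ and
\[
F_i(f(v))=(F_iv)\big((t+t^{-1})v-1-c\big).
\]
The two polynomials in $v$ must have a common root, which means $c=t^{\pm2}$.

In particular $c\ne0$. By \eqref{hecke} right multiplication by $v$ is invertible on $A/\cR$, so $\cR$ is saturated. The corresponding algebra $Q$ has $|Z|\le2$. By Lemma \ref{paths}, $\Phi(\Gamma)$ is a quotient of the part of $V$ of level $\le1$, which is isomorphic to $\C\oplus\bigoplus_iN_i$.
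\end{proof}

Call $\lambda$ \emph{special} if some constituent of the $\lf$-module $\uf$ has highest weight in $\Z\lambda$. A multiple of $\lambda$ is then a dominant root, so each $\g$ has at most three special weights. If $s$ is cominuscule, $m\omega_s$ is special only for $\g=\mathfrak{sl}_2$ and $m\le2$.

A covariant FODC $\Gamma$ will be called \emph{flat} if $\Gamma\cong\Omega^1$ as a $U$-module. For special $\lambda$ it is required in addition that $\Gamma$ is graded with $\Gamma_n\cong\Omega^1_n$ for all $n$. Some such requirement is needed already for the quantum plane, see \cite{PW}, \cite{K}.

\begin{theorem}\label{rankone}
A flat FODC over $A=\bigoplus_{n\ge0}V(n\lambda)$ exists if and only if $\lambda=m\omega_s$ with $s$ cominuscule. In this case there are exactly two. They are defined, as covariant FODC, by the relations
\begin{equation}\label{relations}
\dif v\,v=c\,v\,\dif v,\qquad \sum_ja_j\,\dif b_j=0\quad\text{for }\sum_ja_j\ot b_j\in Y,
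\end{equation}
where $c=q^{2(\lambda,\alpha_s)}$ or $c=q^{-2(\lambda,\alpha_s)}$.
\end{theorem}
\begin{proof}
\emph{Existence.} Let $\Gamma^c$ be the graded covariant FODC defined by \eqref{relations}. By Lemma \ref{c} it is a quotient of $(A\ot V)/AY$. Equality holds in degree $1$. It holds in degree $2$ as well, since $\Gamma^u_2=V\dif V\oplus\dif A_2$ and the first relation only expresses $\dif A_2$ in terms of $V\dif V$.

Consider the calculus of K\"ahler type for which $\tau_\lambda$ takes the values $1$ and $c$ on $Z$. Its fibre has levels $0$ and $1$ only, and $(v-1)(v-c)\in\cR$. By Lemma \ref{fibre}(3) it satisfies \eqref{relations}, so it is a quotient of $\Gamma^c$. The classes of $\dif v$ and $\dif F_sv$ in its fibre are nonzero. Hence all $Y_n^0$ and $Y_n^1$ survive in $\Gamma^c$. Lemma \ref{omega} now gives $\Gamma^c_n\cong\Omega^1_n$ for all $n$. The two values of $c$ give different calculi since $v\,\dif v\ne0$.

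For the converse let $\lambda$ be arbitrary and $\Gamma$ flat. The following observation will be used twice. In a finitely generated graded covariant left module $X$ the highest weight vectors have only finitely many depths. By Lemma \ref{fibre}(2), for large $n$ the multiplicity of $V(n\lambda-\beta)$ in $X$ is thus the number of constituents of $\Phi(X)$ with highest weight in $-\beta+\Z\lambda$. In particular, $\dim\Phi(X)$ depends only on the ungraded $U$-module $X$, taken up to finite dimensional summands.

\emph{Step 1. There is a pair $(a,b)\neq(0,0)$ such that $\rho=a\,\dif v\,v-b\,v\,\dif v$ generates a finite dimensional covariant subbimodule.} If $\lambda$ is special, $V(2\lambda)$ occurs only once in $\Gamma_2$, and one can achieve $\rho=0$.

Otherwise, by the observation and Lemma \ref{cotangent}, $V(n\lambda)$ occurs only once in $\Gamma$ for large $n$. Let $\C[L,R]$ act on $\Gamma$ by left and right multiplication with $v$. The annihilator of $\dif v$ is a homogeneous ideal, of codimension at most one in large degrees. In large degrees it agrees with the ideal generated by its greatest common divisor, which therefore has degree at most one. So $(a,b)$ can be chosen such that $v^n\rho=\rho v^n=0$ for some $n$.

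Put $W=U\rho=U^-\rho$. The quotient of $A\ot W$ by the covariant submodule generated by $v^n\ot\rho$ has zero fibre. By Lemma \ref{fibre}(2), $A_jW=0$ for large $j$. By symmetry $WA_j=0$ for large $j$. Hence $AWA$ is finite dimensional.

\emph{Step 2. One has $\lambda=m\omega_s$ with $s$ cominuscule, and every pair as in Step 1 satisfies $b=q^{\pm2(\lambda,\alpha_s)}a$.} Assume first $a\ne0$, and let $\Gamma'$ be the quotient of $\Gamma$ by the subbimodule of Step 1. By Lemma \ref{c}, $\Gamma'=A\,\dif V$. Filter $\Gamma'$ by the subbimodules $\cF^n=\sum_{j\ge n-1}A_j\,\dif V$, which are the images of $\bigoplus_{j\ge n}\Gamma^u_j$. Then $\gr\Gamma'$ is a graded covariant FODC with $\dif v\,v=(b/a)\,v\,\dif v$.

A simple module occurs in only finitely many $A_j\ot V$. So the filtration reaches zero on each isotypic component, and $\gr\Gamma'\cong\Gamma'$ as $U$-modules. The observation gives $\dim\Phi(\gr\Gamma')=1+\dim\uf$. By Lemma \ref{c} it follows that $\dim\uf\le\sum_i\dim N_i$. The right hand side is the number of roots of level one. Hence $|\theta|=1$, that is, $I=\{s\}$ with $s$ cominuscule. The same lemma gives $b/a=q^{\pm2(\lambda,\alpha_s)}$.

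In particular $a\neq0$ implies $b\ne0$. Applied to the opposite calculus, this excludes the case $a=0$.

\emph{Step 3. The relations \eqref{relations} hold in $\Gamma$.} If $\lambda$ is special, the first relation holds by Steps 1 and 2. The second holds because $\Gamma_2\cong\Omega^1_2$ has no constituent in common with $Y$.

Let $\lambda$ be not special. Then no constituent of $V\ot V$ occurs in $\Omega^1_n$ for $n\ge3$. Otherwise, by Lemma \ref{omega}, $\alpha_s-(n-2)\lambda$ would be a nonnegative integer combination of simple roots. All simple roots have positive coefficients in $\lambda$, so this would force $\alpha_s=(n-2)\lambda$.

Thus $V(2\lambda)$ occurs only once in $\Gamma$, and one can achieve $\rho=0$. Step 2 gives the first relation, and $\Gamma'=\Gamma$. As $\gr\Gamma\neq0$ is generated in degree one, $\Gamma/\cF^2\cong V$. So $\cF^2\cong\bigoplus_{n\ge2}\Omega^1_n$. This module contains $V\dif V$ and has no constituent in common with $Y$, which gives the second relation.

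In both cases $\Gamma$ is a quotient of $\Gamma^c$ with the same finite multiplicities. Hence $\Gamma=\Gamma^c$.
\end{proof}

\subsection{A continuous family}
The following example shows that for $k\ge2$ the finiteness in Theorem \ref{main} is lost if the torsion of $\Omega^1$ is retained.

\begin{proposition}
Let $\g=\mathfrak{sl}_5$ and $M=\N_0\omega_2+\N_0\omega_3$. There are infinitely many graded covariant FODC with $\Gamma_\mu\cong\Omega^1_\mu$ for all $\mu\in M$.
\end{proposition}
\begin{proof}
First the torsion of $\Omega^1$ is computed. Let $x_{ij}$ and $y_{ijl}$ be the classical Pl\"ucker coordinates. Then $\Omega^1$ is a quotient of the free module $X$ on the symbols $\dif x_{ij}$, $\dif y_{ijl}$. By Lemma \ref{leading}, $H(X)$ is free over $\C[x_{12},y_{123}]$ on ten vectors with the following leading terms and degrees.
\[
\begin{array}{c|c|c|c|c}
\dif x_{12}&\dif y_{123}&\dif x_{13},\ \dif x_{34}&\dif y_{124},\ \dif y_{145}&\dif x_{14},\ \dif x_{45},\ \dif y_{134},\ \dif y_{345}\\ \hline
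\omega_2&\omega_3&2\omega_2&2\omega_3&\omega_2+\omega_3
\end{array}
\]
The defining quadrics form four simple modules: $V(\omega_4)$ in degree $2\omega_2$, $V(\omega_1)$ in degree $2\omega_3$, and $V(\omega_1+\omega_4)$ and $V(0)$ in degree $\omega_2+\omega_3$. The differentials of their highest weight vectors have the leading terms
\[
\dif x_{34},\qquad\dif y_{145},\qquad\dif x_{14}+\dif y_{134},\qquad\dif x_{45}+\dif y_{345}.
\]
The quadric $x_{12}x_{45}-x_{14}x_{25}+x_{15}x_{24}$ is the leading term of a vector in $H(V(\omega_3)\ot V(\omega_4))$. It gives a relation of degree $2\omega_2+\omega_3$ with leading term $\dif x_{45}$. Dually there is a relation of degree $\omega_2+2\omega_3$ with leading term $\dif y_{345}$. Comparison with Proposition \ref{cox} shows that the torsion of $\Omega^1$ is a single trivial module in degree $\omega_2+\omega_3$.

Now let $\Gamma^u/\cN$ be of K\"ahler type. The invariants of $\Gamma^u$ in degree $\omega_2+\omega_3$ form a plane, which lies in $\cN$ by Proposition \ref{cox}. Replace this plane by any line in it, and keep all other homogeneous isotypic components of $\cN$. The result is a subbimodule, because $\cN$ vanishes in degrees $0$, $\omega_2$ and $\omega_3$. The quotients are pairwise nonisomorphic calculi with the required components.
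\end{proof}

\end{document}
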